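\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sim}{\mathit{Sim}_0}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}

\title[Normal holonomy and the Codazzi equation]
{Normal holonomy, the Codazzi equation and Veronese submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A conjecture of Olmos predicts that full irreducible homogeneous
submanifolds of the sphere, of dimension $n\geq 2$ and with non-transitive
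normal holonomy, are orbits of $s$-representations. Olmos and
Ria\~no-Ria\~no proved it for $n=3$, and for every $n\geq 3$ if the normal
holonomy is irreducible and the codimension is maximal. In the second case the
submanifold is a Veronese submanifold, and minimality may be assumed instead
of homogeneity.

We give a short proof of these results. The characterization of Veronese
submanifolds is deduced from the Simons holonomy theorem and the equations of
Gauss, Codazzi and Ricci, by one local computation that is valid for all
$n\geq 3$. It needs neither holonomy tubes nor isoparametric submanifolds.
The same computation shows that, without homogeneity or minimality, one
obtains exactly the open parts of conformal images of Veronese submanifolds.
This answers a question of Olmos and Ria\~no-Ria\~no.
\end{abstract}

\maketitle

\section{Introduction}

By the normal holonomy theorem \cite{O1}, the restricted holonomy group of the
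normal connection of a submanifold of a space form acts, apart from its fixed
vectors, as an $s$-representation, that is, as the isotropy representation of
a semisimple symmetric space. The orbits of $s$-representations are the
extrinsic counterpart of symmetric spaces \cite{BCO}. In analogy with Berger's
theorem, Olmos conjectured in \cite{O2} that \emph{every full irreducible
homogeneous submanifold of the sphere, of dimension at least $2$, whose normal
holonomy is not transitive on the unit normal sphere, is such an orbit}. His
rank rigidity theorem \cite{O2,O3} settles the case where the normal holonomy
fixes a non-zero vector.

At the other extreme, suppose that the normal holonomy of $M^n$ is irreducible
and non-transitive. Then the codimension of $M$ in the sphere is at most
$$m:=\tfrac12 n(n+1)-1 .$$
This value is attained by the Veronese embedding of $\R P^n$, $n\geq 3$. Olmos
and Ria\~no-Ria\~no \cite{OR1} proved the following three theorems. Throughout,
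submanifolds are connected, and \emph{normal holonomy} means the restricted
holonomy group of the normal bundle in the unit sphere. Fullness and
irreducibility of a submanifold refer to the surrounding Euclidean space.

\begin{main}\label{A}
For $n\geq 3$, a homogeneous submanifold $M^n\subset S^{n+m}$ has irreducible
and non-transitive normal holonomy if and only if it is a Veronese submanifold.
\end{main}

\begin{main}\label{B}
A full irreducible homogeneous submanifold $M^3\subset S^{N-1}$ with
non-transitive normal holonomy is a Veronese submanifold or a principal orbit
of the isotropy representation of $\mathrm{Sl}(3)/\SO(3)$. In particular, the
conjecture holds in dimension $3$.
\end{main}

\begin{main}\label{C}
For $n\geq 3$, a complete immersed submanifold $M^n$ of $S^{n+m}$ is minimal
and has irreducible and non-transitive normal holonomy if and only if it
covers a Veronese submanifold.
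\end{main}

The proof of Theorem \ref{A} in \cite{OR1} starts by showing, with the help of
Coxeter groups, that the traceless shape operator is a homothety. It then
passes to a holonomy tube, applies the isoparametric rank rigidity theorem and
Thorbergsson's theorem \cite{Th}, and finally identifies the resulting orbit.
Dimension $3$ requires a separate case analysis and a topological argument.
The same authors later removed the topological argument, as part of a more
general result \cite{OR2}. That proof still uses the homothety criterion of
\cite{OR1}, the realization of extrinsic isometries by normal parallel
transport, submanifolds with constant principal curvatures, and Thorbergsson's
theorem.

Our aim is to prove Theorems \ref{A} and \ref{C} without any of these tools.
Beyond textbook material, we use only the Simons holonomy theorem \cite{S},
on which the earlier proofs also rest. Theorem \ref{B} is then reduced, as in
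\cite{OR1}, to Theorem \ref{A} and to the previously known case of the
conjecture. With little extra work the method also gives the following result.
It answers the question raised, for compact submanifolds, in
\cite[Remark 7.2]{OR1}.

\begin{main}\label{D}
For $n\geq 3$, an immersed submanifold $M^n$ of $S^{n+m}$ has irreducible and
non-transitive normal holonomy if and only if some conformal diffeomorphism of
the sphere maps it onto an open subset of a Veronese submanifold.
\end{main}

The proof of Theorems \ref{A} and \ref{C} runs as follows. By Simons' theorem
the adapted normal curvature tensor is Einstein. A comparison of the largest
and smallest singular values of the traceless shape operator $\tilde A$ then
shows that $\tilde A$ is a homothety, of ratio $\mu$ say. We use $\tilde A/\mu$
to \emph{identify} the normal bundle with the bundle of traceless symmetric
endomorphisms of $TM$. The normal connection then differs from the Levi-Civita
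connection by a $1$-form $D$ with values in $\so(TM)$. The Codazzi equation,
applied to shape operators with an eigenvalue of multiplicity $n-1$, expresses
both $D$ and the derivative of the mean curvature vector in terms of $d\mu$.
If $M$ is homogeneous or minimal, all three vanish. Then $M$ has the same
metric, normal connection and shape operator as a Veronese submanifold.

In \cite{OR1} the Codazzi equation enters through the Dupin condition on a
tube, for eigenvalues of multiplicities $2$ and $n-2$, and this is what makes
$n=3$ exceptional there. Here it is enough that $n-1\geq 2$.

\section{Preliminaries and basic facts}

\subsection{Traceless symmetric endomorphisms}

Let $\mathbb V$ be a Euclidean space of dimension $n\geq 3$. Endomorphisms
carry the inner product $\langle B,C\rangle=\tr(BC^t)$, and we write
$x\wedge y=xy^t-yx^t$. The space $\Sim(\mathbb V)$ of traceless symmetric
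endomorphisms has dimension $m$ and is spanned by the elements
$$S_e=ee^t-\tfrac1n I,\qquad |e|=1 .$$
The group $\SO(\mathbb V)$ acts irreducibly on it by conjugation. The action
preserves eigenvalues, so it is not transitive on the unit sphere. Its
differential $\ad:\so(\mathbb V)\to\so(\Sim(\mathbb V))$, $\ad(X)S=[X,S]$, is
injective. The commutators $[S,T]$, $S,T\in\Sim(\mathbb V)$, span
$\so(\mathbb V)$, and
\begin{equation}\label{trace}
\langle [X,S],T\rangle=-\langle X,[S,T]\rangle,\qquad
\langle [x\wedge y,S],T\rangle=2\langle [S,T]x,y\rangle .
\end{equation}

\begin{lema}\label{homothety}
Let $\mathbb W$ be a Euclidean space with orthonormal basis $(\xi_j)$, and let
$L:\mathbb W\to\Sim(\mathbb V)$ be a linear isomorphism. If the quadratic form
$\xi\mapsto\sum_j\|[L\xi,L\xi_j]\|^2$ is constant on the unit sphere, then $L$
is a homothety.
\end{lema}

\begin{proof}
The form does not depend on the orthonormal basis. So we may assume that
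$L\xi_i=\sqrt{a_i}\,E_i$, with $a_i>0$ and $(E_i)$ orthonormal. Put
$k_{ij}=\|[E_i,E_j]\|^2$. There are constants $b,c$ such that
$$\sum_j a_ia_jk_{ij}=b,\qquad \sum_j k_{ij}=c\qquad\text{for all } i .$$
The first equality is the hypothesis. The second holds because the quadratic
form $S\mapsto\sum_j\|[S,E_j]\|^2$ is $\SO(\mathbb V)$-invariant.

Let $a_+$ and $a_-$ be the largest and the smallest of the $a_i$. An index
with $a_i=a_+$ gives $b\geq a_+a_-c$, and one with $a_i=a_-$ gives
$b\leq a_+a_-c$. So equality holds in both cases, which means that
\begin{equation}\label{pm}
a_i=a_\pm\ \text{ and }\ [E_i,E_j]\neq0\quad\Longrightarrow\quad a_j=a_\mp .
\end{equation}
Suppose that $a_+\neq a_-$, and let $P_\pm$ be the span of the $E_i$ with
$a_i=a_\pm$. By \eqref{pm}, each of $P_+$, $P_-$ consists of commuting
endomorphisms. These are simultaneously diagonalizable, so
$\dim P_\pm\leq n-1$. Again by \eqref{pm}, $P=P_+\oplus P_-$ commutes with
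$P^\perp$. By \eqref{trace}, $P$ is then $\SO(\mathbb V)$-invariant, and hence
$P=\Sim(\mathbb V)$. Thus $\frac12(n-1)(n+2)\leq 2(n-1)$, which is false for
$n\geq3$.
\end{proof}

\begin{lema}\label{normalizer}
The subalgebra $\ad\so(\mathbb V)$ is its own normalizer in
$\so(\Sim(\mathbb V))$.
\end{lema}

\begin{proof}
Let $Z$ be in the normalizer. Since $\so(\mathbb V)$ is semisimple, its
derivations are inner. So, after subtracting an element of
$\ad\so(\mathbb V)$, we may assume that $Z$ commutes with $\SO(\mathbb V)$.
Then $Z$ preserves the line $\R S_e$, which is the fixed set of the stabilizer
of $e$. As $Z$ is skew-symmetric, $ZS_e=0$ for all $e$. Hence $Z=0$.
\end{proof}

\subsection{Normal holonomy and holonomy systems}

General references are \cite{BCO,DT}. Let $M^n$ be an immersed submanifold of
the unit sphere, with normal bundle $\nu M$ in the sphere, shape operator $A$
and normal holonomy $\Phi(p)$ at $p$. The mean curvature vector $H$ and the
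traceless shape operator $\tilde A:\nu M\to\Sim(TM)$ are defined by
$A_\xi=\tilde A_\xi+\langle\xi,H\rangle I$. If $(\xi_j)$ is an orthonormal
basis of $\nu_pM$, the equations of Gauss, Codazzi and Ricci read
\begin{gather*}
R_{x,y}=x\wedge y+\sum_j A_{\xi_j}x\wedge A_{\xi_j}y,\qquad
(\nabla_xA)_\xi\, y=(\nabla_yA)_\xi\, x,\\
\langle R^\perp_{x,y}\xi,\eta\rangle=\langle[A_\xi,A_\eta]x,y\rangle .
\end{gather*}

The \emph{adapted normal curvature tensor} of \cite{O1} is
$\mathcal R_{\xi,\eta}=\sum_i R^\perp_{e_i,[A_\xi,A_\eta]e_i}$, where $(e_i)$
is an orthonormal basis of $T_pM$. Like $R^\perp$, it takes values in the Lie
algebra of $\Phi(p)$. By the Ricci equation,
\begin{equation}\label{adapted}
\langle\mathcal R_{\xi,\eta}\xi',\eta'\rangle
=\langle[\tilde A_\xi,\tilde A_\eta],[\tilde A_{\xi'},\tilde A_{\eta'}]\rangle .
\end{equation}
So $\mathcal R$ is an algebraic curvature tensor on $\nu_pM$ (the Bianchi
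identity follows from \eqref{trace} and the Jacobi identity), and it vanishes
exactly where $R^\perp$ does.

\begin{teo}[Simons \cite{S}; see also \cite{O4}]\label{Simons}
Let $G$ be a connected Lie group of orthogonal transformations of a Euclidean
space which acts irreducibly (and is therefore compact), but not transitively
on the unit sphere. Then every algebraic curvature tensor with values in the
Lie algebra of $G$ is $G$-invariant.
\end{teo}

\subsection{Veronese submanifolds}\label{Veronese}

Put $\mu_0=\sqrt{n/(n+1)}$. The map
$$F:S^n\to\Sim(\R^{n+1}),\qquad
F(v)=\mu_0^{-1}\big(vv^t-\tfrac1{n+1}I\big),$$
takes values in the unit sphere $S^{n+m}$. Its image is a full orbit of the
isotropy representation of $\mathrm{Sl}(n+1)/\SO(n+1)$. A \emph{Veronese
submanifold} of $S^{n+m}$ is a submanifold congruent to $F(S^n)$.

We have $dF_v(x)=\mu_0^{-1}(vx^t+xv^t)$. So $F$ induces on $S^n$ a metric of
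constant curvature $\mu_0^2/2$, and the normal space at $v$ is
$\{S:Sv=0\}=\Sim(T_vS^n)$. If $S$ is a normal field, then differentiating
$Sv=0$ gives $dS(x)v=-Sx$, whence $dS(x)=\nabla_xS-\mu_0\,dF(Sx)$. Therefore
\begin{equation}\label{model}
R_{x,y}=\tfrac12\mu_0^2\,x\wedge y,\qquad \nu=\Sim(TS^n),\qquad
\nabla^\perp=\nabla,\qquad A_S=\mu_0S .
\end{equation}
It follows that a Veronese submanifold is minimal and that its normal holonomy
is $\SO(n)$ acting on $\Sim(\R^n)$, which is irreducible and non-transitive
for $n\geq3$. The same holds for every immersion onto an open subset of it.

\section{Non-transitive normal holonomy}\label{core}

In this section $M^n$, $n\geq3$, is an immersed submanifold of a sphere whose
normal holonomy is non-trivial, irreducible and non-transitive. The open set
$$U=\{p\in M: R^\perp(p)\neq0\}$$
is then non-empty. The first assertion of the next lemma goes back to
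\cite{O4}. The second was obtained in \cite{OR1} by a different argument.

\begin{lema}\label{injective}
At every $p\in U$ the map $\tilde A:\nu_pM\to\Sim(T_pM)$ is injective, and so
the codimension of $M$ is at most $m$. If it equals $m$, then $\tilde A$ is a
homothety at $p$.
\end{lema}

\begin{proof}
By Theorem \ref{Simons}, $\mathcal R$ is $\Phi(p)$-invariant, and hence so is
its contraction $\xi\mapsto\sum_j\|[\tilde A_\xi,\tilde A_{\xi_j}]\|^2$. By
irreducibility this form is constant on the unit sphere, and the constant is
positive because $p\in U$. So $\tilde A$ is injective. If the codimension is
$m$, Lemma \ref{homothety} applies.
\end{proof}

\emph{For the rest of the section the codimension is $m$.} The ratio
$\mu=\|\tilde A\|/\sqrt m$ of the homothety is a smooth positive function on
$U$. Over $U$ we identify $\nu M$ with $\Sim(TM)$ by means of the isometry
$\mu^{-1}\tilde A$. Normal vectors, among them $H$, are now endomorphisms, and
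\begin{equation}\label{shape}
A_S=\mu S+\langle S,H\rangle I .
\end{equation}
By \eqref{trace}, the Ricci equation and \eqref{adapted} become
\begin{equation}\label{Ricci}
R^\perp_{x,y}=\tfrac12\mu^2\ad(x\wedge y),\qquad
\mathcal R_{S,T}=-\mu^4\ad[S,T].
\end{equation}
An orthonormal basis $(E_j)$ of $\Sim(T_pM)$ satisfies
$\sum_j(E_jx)(E_jy)^t=\frac12\langle x,y\rangle I+\frac12yx^t-\frac1nxy^t$. So
the Gauss equation becomes
\begin{equation}\label{Gauss}
R_{x,y}=\big(1-\tfrac{n+2}{2n}\mu^2+\|H\|^2\big)\,x\wedge y
+\mu\,(Hx\wedge y+x\wedge Hy).
\end{equation}
The main step is to solve the Codazzi equation.

\begin{prop}\label{Codazzi}
Let $w=\grad\log\mu$. For every tangent vector $x$ and every normal field $S$
on $U$,
\begin{equation}\label{solution}
\nabla^\perp_xS=\nabla_xS-[w\wedge x,S],\qquad
\langle\nabla^\perp_xH,S\rangle=-\mu\langle Sx,w\rangle .
\end{equation}
\end{prop}

\begin{proof}
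By \eqref{Ricci}, the values of $\mathcal R$ at $p\in U$ span
$\ad\so(T_pM)$. The Lie algebra of $\Phi(p)$ contains this span, and
normalizes it since $\mathcal R$ is invariant. By Lemma \ref{normalizer} the
two coincide. Parallel transport carries holonomy algebras to holonomy
algebras, so the bundle $\ad\so(TU)$ is parallel for $\nabla^\perp$. It is
also parallel for the Levi-Civita connection $\nabla$. Both connections are
metric, so $\nabla_x-\nabla^\perp_x$ is a skew-symmetric endomorphism of
$\Sim(T_pM)$ that normalizes $\ad\so(T_pM)$. By Lemma \ref{normalizer} again,
$$\nabla_xS-\nabla^\perp_xS=[D_x,S]$$
for a $1$-form $D$ with values in $\so(TU)$. Differentiating \eqref{shape}, we
get
$$(\nabla_xA)_S=\nabla_x(A_S)-A_{\nabla^\perp_xS}
=\mu\langle w,x\rangle S+\mu[D_x,S]+\langle S,\nabla_x^\perp H\rangle I .$$

Take $S=S_e$, where $e\in T_pM$ is a unit vector, and put
$$\ell_e(x)=\mu^{-1}\langle S_e,\nabla^\perp_xH\rangle
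-\tfrac1n\langle w,x\rangle .$$
The Codazzi equation says that
$$C(x,y):=\mu^{-1}(\nabla_xA)_{S_e}\,y
=\langle w,x\rangle\langle e,y\rangle e+\langle e,y\rangle D_xe
+\langle D_xe,y\rangle e+\ell_e(x)\,y$$
is symmetric in $x$ and $y$. For $x,y\perp e$, the component perpendicular to
$e$ gives $\ell_e(x)y=\ell_e(y)x$. Since $\dim e^\perp\geq2$, the form
$\ell_e$ vanishes on $e^\perp$. For a unit vector $x\perp e$, the equality
$C(x,e)=C(e,x)$ now reads
$$\langle w,x\rangle e+D_xe=\langle D_ee,x\rangle e+\ell_e(e)\,x .$$
As $D_xe\perp e$, we find that
$$\langle D_ee,x\rangle=\langle w,x\rangle,\qquad D_xe=\ell_e(e)\,x$$
for every orthonormal pair $e,x$. The first equality, with $e$ and $x$
interchanged, determines the coefficient in the second:
$$\ell_e(e)=\langle D_xe,x\rangle=-\langle D_xx,e\rangle=-\langle w,e\rangle .$$
Thus the skew-symmetric endomorphisms $D_x$ and $w\wedge x$ agree on
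$x^\perp$, and so they are equal. Moreover
$\ell_e(x)=-\langle w,e\rangle\langle e,x\rangle$ for all $x$. This is the
second formula of \eqref{solution} for $S=S_e$, and these elements span the
normal space.
\end{proof}

\begin{teo}\label{local}
Let $M^n$, $n\geq3$, be an immersed submanifold of $S^{n+m}$ with irreducible
and non-transitive normal holonomy. If $\|\tilde A\|$ is constant, or if $H$
is parallel, then the image of $M$ is an open subset of a Veronese
submanifold.
\end{teo}

\begin{proof}
By the second formula of \eqref{solution}, $w=0$ if and only if
$\nabla^\perp H=0$. So under either hypothesis both vanish on $U$, and $\mu$
is constant on each component $U_0$ of $U$. By \eqref{Ricci}, $\|R^\perp\|$ is
a positive constant on $U_0$, hence on its closure. So $U_0$ is closed as well
as open, and $U_0=M$. The parallel field $H$ is fixed by the normal holonomy,
so $H=0$. Now \eqref{shape} and \eqref{solution} give
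$$A_S=\mu S,\qquad\nabla^\perp=\nabla .$$
In particular $R^\perp_{x,y}=\ad R_{x,y}$, and so
$R_{x,y}=\frac12\mu^2x\wedge y$ by \eqref{Ricci}. Comparison with
\eqref{Gauss} yields $\frac12\mu^2=1-\frac{n+2}{2n}\mu^2$, that is,
$\mu=\mu_0$.

The universal cover $\tilde M$ of $M$ thus has constant curvature $\mu_0^2/2$.
So there is a local isometry $\delta:\tilde M\to S^n$, where $S^n$ has the
metric induced by $F$. By \eqref{model}, the given immersion of $\tilde M$ and
$F\circ\delta$ have the same metric, the same normal bundle $\Sim(T\tilde M)$,
the same normal connection and the same shape operator. By the uniqueness part
of the fundamental theorem of submanifolds \cite[Chapter 1]{DT}, they differ
by an isometry of $S^{n+m}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{A} and \ref{C}]
Veronese submanifolds and their covers have the stated properties, by Section
\ref{Veronese}. Conversely, a homogeneous submanifold is complete and has
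constant $\|\tilde A\|$, and a minimal one has $H=0$. So in both theorems $M$
is complete and, by Theorem \ref{local}, its immersion is a local isometry
into a Veronese submanifold. Hence it is a covering map. In Theorem \ref{A}
this map is an inclusion, so $M$ is the Veronese submanifold.
\end{proof}

\section{The conjecture in dimension 3}

The \emph{rank} of a homogeneous Euclidean submanifold is the largest number
of linearly independent, locally defined, parallel normal fields. For a
submanifold of the sphere, the position vector is one of them. In the case of
higher rank we use two known results, which are also used in \cite{OR1}.

\begin{teo}\label{rank}
{\rm (a) (\cite{O2,O3}).} A full irreducible homogeneous Euclidean submanifold
of dimension at least $2$ and rank at least $2$ is an orbit of an irreducible
$s$-representation.

{\rm (b) (\cite{HO}).} The restricted holonomy group of the Euclidean normal
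bundle of a full orbit $K.v$ of an $s$-representation is the image of the
connected isotropy group $(K_v)_0$ under the slice representation.
\end{teo}

For an orbit as in (b), choose a maximal abelian subspace $\mathfrak a$ and a
closed Weyl chamber in it that contains $v$. We recall the standard
description in terms of restricted roots \cite{BCO}. The dimension of $K.v$ is
the number of positive roots that do not vanish at $v$, counted with
multiplicity. The normal vectors fixed by $(K_v)_0$ are the elements of
$\mathfrak a$ annihilated by all the roots that vanish at $v$. So, by (b), the
rank of $K.v$ is the number of simple roots that do not vanish at $v$.

The next lemma is the part of \cite[Proposition 6.1]{OR1} that we need. The
proof is a three-dimensional version of the commutator argument given there.

\begin{lema}\label{dichotomy}
If the normal holonomy of a homogeneous submanifold $M^3$ of the sphere is
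reducible, then it fixes a non-zero vector.
\end{lema}

\begin{proof}
On the universal cover of $M$, the normal bundle is an orthogonal sum
$\nu_1\oplus\nu_2$ of non-zero parallel subbundles. They are real analytic,
because $M$ is. It suffices to show that one of them is flat. By the Ricci
equation, the shape operators of $\nu_2$ commute with those of $\nu_1$. If
$\nu_1$ is not flat, then at each point of some open set there are
$\xi,\eta\in\nu_1$ with $X=[A_\xi,A_\eta]\neq0$. A symmetric endomorphism of
$\R^3$ that commutes with $X$ is scalar on the line $\ker X$ and on its
orthogonal plane. So the shape operators of $\nu_2$ commute with one another.
Hence $\nu_2$ is flat on this open set, and everywhere by analyticity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
\emph{Case (1): $\Phi(p)$ fixes no non-zero vector.} Then $\Phi(p)$ is
non-trivial, and irreducible by Lemma \ref{dichotomy}. By Lemma
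\ref{injective}, the codimension $k$ of $M$ in the sphere is at most $5$. For
$2\leq k\leq4$, every connected irreducible subgroup of $\SO(k)$ is transitive
on the sphere. Indeed, for $k\leq3$ it is $\SO(k)$ itself. A subalgebra of
$\so(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ either contains a summand, and
is then transitive, or is abelian or conjugate to $\so(3)$, and is then
reducible. So $k=5=m$, and $M$ is a Veronese submanifold by Theorem \ref{A}.

\emph{Case (2): $\Phi(p)$ fixes a non-zero vector.} Then $M$ has rank at least
$2$. By Theorem \ref{rank}, $M=K.v$ is an orbit of an irreducible
$s$-representation, and two simple roots $\lambda_1,\lambda_2$ are positive at
$v$. Suppose that there are three or more simple roots. Then $\lambda_1$,
$\lambda_2$, the sum of $\lambda_1$ and a neighbour in the Dynkin diagram, and
the sum of all simple roots are four distinct roots that are positive at $v$.
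This contradicts $\dim M=3$. So the root system has rank $2$, the orbit is
principal, and there are three positive roots, counted with multiplicity. The
system is therefore $A_2$ with multiplicity one, and the representation is the
isotropy representation of $\mathrm{Sl}(3)/\SO(3)$.
\end{proof}

\section{Conformal images of Veronese submanifolds}

Let $\sigma$ be a conformal diffeomorphism of the unit sphere, with
$\sigma^*\langle\,,\rangle=e^{2\varphi}\langle\,,\rangle$. The map
$\xi\mapsto\bar\xi=e^{-\varphi}d\sigma(\xi)$ is an isometry between the normal
bundles of $M$ and $\sigma(M)$. It preserves the normal connections, and the
shape operators are related by
\begin{equation}\label{change}
\bar A_{\bar\xi}=e^{-\varphi}\big(A_\xi-d\varphi(\xi)I\big)
\end{equation}
(see \cite{DT}). The conformal factors that occur are given by
$e^{-\varphi(z)}=\sqrt{1+|b|^2}+\langle b,z\rangle$, where $b$ is any vector of
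the Euclidean space. Hence the value and the gradient of $\varphi$ at one
point $p$ can be prescribed freely: the part of $b$ perpendicular to $p$ is
the gradient of $e^{-\varphi}$ at $p$, and $e^{-\varphi(p)}$ takes every
positive value as $\langle b,p\rangle$ varies.

\begin{proof}[\bf Proof of Theorem \ref{D}]
Normal holonomy is a conformal invariant, so the ``if'' part follows from
Section \ref{Veronese}. For the converse we use the notation of Section
\ref{core} and put $\kappa=1-\mu^2/\mu_0^2$. Fix $p\in U$ and choose $\sigma$
with $e^{\varphi(p)}=\mu(p)/\mu_0$ and $\grad\varphi(p)=w(p)+H(p)$. By
\eqref{change}, after replacing $M$ by $\sigma(M)$ we have that $\kappa$, $w$
and $H$ all vanish at $p$.

By Proposition \ref{Codazzi}, $\nabla^\perp$ is induced by the connection
$\nabla_x-w\wedge x$ of $TU$. The curvature of the latter is
$$R_{x,y}-\nabla_xw\wedge y-x\wedge\nabla_yw+[w\wedge x,w\wedge y],$$
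and it equals $\frac12\mu^2x\wedge y$ by \eqref{Ricci}. Together with
\eqref{Gauss}, this gives
$$\nabla_xw\wedge y+x\wedge\nabla_yw=(\kappa+\|H\|^2)\,x\wedge y
+\mu(Hx\wedge y+x\wedge Hy)+[w\wedge x,w\wedge y].$$
For $n\geq3$ the action of $\mathfrak{gl}(n)$ on $\Lambda^2\R^n$ is faithful,
so the left-hand side determines the endomorphism $\nabla w$ linearly.
Furthermore $\grad\kappa=-2(\mu/\mu_0)^2w$, and $\nabla^\perp H$ is given by
\eqref{solution}. So the section $u=(\kappa,w,H)$ of
$\R\oplus TU\oplus\nu U$ satisfies, on each compact subset of $U$, an
inequality $\|\nabla u\|\leq c\,\|u\|$. Since $u(p)=0$, Gronwall's inequality
along curves shows that $u=0$ on the component $U_0$ of $p$ in $U$. Then $\mu$
is constant on $U_0$, and so $U_0=M$ as in the proof of Theorem \ref{local}.
Hence $M$ is minimal, and that theorem applies.
\end{proof}

\section{Further comments}

\begin{nota}
Theorem \ref{local} belongs to a line of characterizations of Veronese
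submanifolds by pointwise conditions on the second fundamental form; see Itoh
and Ogiue \cite{IO}. It is observed in \cite[Remark 5.1]{OR1} that, in the
minimal case, the second fundamental form is isotropic, so that the constancy
of $\mu$ can also be deduced from their work. A homogeneous submanifold is not
known in advance to be minimal. Proposition \ref{Codazzi} applies whatever the
mean curvature is.
\end{nota}

\begin{nota}
Up to a constant factor, $\mu^2\langle\,,\rangle$ is the M\"obius metric of
Wang \cite{W}. The first formula of \eqref{solution} says that its Levi-Civita
connection induces the normal connection, and the second says that the
M\"obius form vanishes. The reduction to a minimal submanifold in the proof of
Theorem \ref{D} is in the spirit of the classification of M\"obius isotropic
submanifolds by Liu, Wang and Zhao \cite{LWZ}.
\end{nota}

\end{document}
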